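\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\gxp}{G \rtimes_\theta P}
\newcommand{\gpt}{G,P,\theta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{standingassumption}[theorem]{Standing Assumption}
\numberwithin{equation}{section}

\begin{document}
\title[Simplicity of boundary quotients]{A short proof of the simplicity criterion for boundary quotients of algebraic dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Brownlowe and Stammeier's characterisation of simplicity for the boundary quotient of an algebraic dynamical system, and of the underlying theorem of Starling on right LCM semigroups. The key is a single sequence of isometries which compresses every element of the algebra to a scalar in the limit. It yields simplicity and pure infiniteness in one step, without any structure theorem for groupoid $C^*$-algebras. We then recover the criteria for the boundary quotient to be a UCT Kirchberg algebra.
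\end{abstract}

\maketitle

\section*{Introduction}
\noindent Throughout, semigroups are countable and left cancellative, and have an identity. Such a semigroup is \emph{right LCM} if every nonempty intersection of two principal right ideals is principal. An \emph{algebraic dynamical system} $(\gpt)$ in the sense of \cite{BLS2} is an action of a right LCM semigroup $P$ on a countable group $G$ by injective endomorphisms $\theta_p$ such that $\theta_p(G)\cap\theta_q(G)=\theta_r(G)$ whenever $pP\cap qP=rP$. The semigroup $S=\gxp$ is again right LCM, so it has a boundary quotient $\CQ(S)$ as defined in \cite{BRRW}.

The main theorem of Brownlowe and Stammeier, \cite[Theorem 4.9]{BS}, determines when this algebra is simple, given that $P$ is right cancellative and that only units act by automorphisms. This happens exactly when $\CQ(S)$ is isomorphic to the reduced $C^*$-algebra of the tight groupoid of $S$ and the system satisfies an explicit condition \eqref{EP'}. Its companion, \cite[Theorem 4.17]{BS}, lists cases in which $\CQ(S)$ is a UCT Kirchberg algebra. We prove both with their original hypotheses, see Theorem~\ref{thm:main} and Theorem~\ref{thm:Kirchberg}.

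In \cite{BS}, these results are deduced from Starling's \cite[Theorems 4.12 and 4.15]{Star1}, which in turn rest on a good deal of theory. One first realises $\CQ(S)$ as a full groupoid $C^*$-algebra by means of \cite{Exe}. Next, the criteria of \cite{ExP} decide whether the groupoid is Hausdorff, minimal, topologically principal and locally contracting. Simplicity then comes from \cite[Theorem 5.1]{BCFS}, which contains a uniqueness theorem of Cuntz--Krieger type, and pure infiniteness from \cite[Proposition 2.4]{AD}. The later treatments known to us, such as \cite{OP,LaS,Li,BL,Star2,Star3}, work in other or wider settings, and they too obtain the ideal structure from general theorems on groupoids or partial crossed products. The more direct arguments for \cite[Theorem 5.3]{BLS1} and \cite[Theorem 3.26]{Sta} need additional hypotheses and give sufficient conditions only.

Our proof starts from the requirement that any two elements of $S$ can be made equal, or made to generate disjoint right ideals, by a common right factor. A few lines then produce $r_1,r_2,\ldots\in S$ such that, for the canonical isometries $v_s$,
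\[ v_{r_n}^*\,a\,v_{r_n} \text{ converges in norm to a scalar for every } a\in\CQ(S), \]
see Lemma~\ref{lem:scalar}. A scalar can be read off from one matrix coefficient, and it is invertible as soon as it is nonzero. So each nonzero $a$ in the reduced algebra satisfies $xay=1$ for suitable $x,y$. This one argument takes the place of the uniqueness theorem, of minimality and of local contractivity. The converse follows by comparing two representations by isometries on $\ell^2$-spaces. For the simplicity theorem we use only the construction of the tight groupoid, which occurs in the statement, and we do not even need to identify $\CQ(S)$ with its full $C^*$-algebra. That identification and the standard consequences of amenability are quoted only for Theorem~\ref{thm:Kirchberg}.

The ingredients have clear ancestors. Compressing by isometries in order to reach $xay=1$ is Cuntz's method from \cite{Cun}. Lemma~\ref{lem:scalar} is a concrete form of excision of a state, compare \cite{AAP} and \cite[Lemma 3.5]{BNRSW}. Our requirement on $S$ is a version of the aperiodicity condition of \cite{LeS}; conditions of this type describe topological freeness in \cite[Theorem 6.18]{LaS}, see also \cite{OP,Li}. Lemma~\ref{lem:core} is an algebraic form of the reduction to the core in \cite{CL,Star1}, and the use of a representation on the unit space for the converse comes from \cite{BCFS}. Our contribution is the short argument combining them. It also shows that \eqref{EP'} just says that the units of $S$ act effectively on the principal right ideals, which appears in \cite[Corollary 4.13]{BS} for $P$ without nontrivial units.

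Section~\ref{sec:background} contains the definitions and the two representations. In Section~\ref{sec:scalars} we prove the simplicity criterion for right LCM semigroups, and in Section~\ref{sec:ADS} we turn to algebraic dynamical systems.

\section{Background}\label{sec:background}
\noindent In this section and the next, $S$ is an arbitrary right LCM semigroup and $S^*$ is its group of units.

\subsection{The boundary quotient}~\\
We write $s\perp t$ if $sS\cap tS=\emptyset$, and otherwise say that $s$ \emph{meets} $t$. The \emph{core} $S_0$ consists of those elements which meet every element of $S$. A \emph{foundation set} is a finite $F\subset S$ such that every element of $S$ meets some $f\in F$.

The \emph{boundary quotient} $\CQ(S)$ is the universal $C^*$-algebra generated by isometries $(v_s)_{s\in S}$ with $v_sv_t=v_{st}$, whose range projections $e_s=v_sv_s^*$ satisfy
\begin{equation}\label{eq:relations}
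e_se_t=\begin{cases} e_r&\text{if } sS\cap tS=rS,\\ 0&\text{if } s\perp t,\end{cases}
\qquad\text{and}\qquad \prod_{f\in F}(1-e_f)=0
\end{equation}
for all foundation sets $F$. The product $v_s^*v_t=v_s^*e_se_tv_t$ is $0$ if $s\perp t$, and is $v_{s'}v_{t'}^*$ if $ss'=tt'$ generates $sS\cap tS$. Hence the elements $v_sv_t^*$ span a dense subspace of $\CQ(S)$.

Let us write
\[ s\approx t\quad\text{if $sr$ meets $tr$ for every } r\in S. \]
This relation is symmetric, and $s\approx t$ implies $sx\approx tx$. By left cancellation, $xs\approx xt$ is equivalent to $s\approx t$. In this notation, the two conditions of Starling used in \cite{BS} read as follows. The first concerns $S$:
\begin{equation}\label{H}\tag{H}
\parbox{0.82\textwidth}{For all $s,t\in S$, the set $\{r\in S\mid sr=tr\}$ has a finite, possibly empty, subset $F$ such that each $r$ with $sr=tr$ meets some $f\in F$.}
\end{equation}
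If $S$ is right cancellative, it holds with $F=\{1\}$ or $F=\emptyset$. The second concerns a pair $s,t\in S$:
\begin{equation}\label{EP}\tag{EP}
\parbox{0.82\textwidth}{For each $x\in S$ with $sx\approx tx$, some foundation set $F$ satisfies $sxf=txf$ for all $f\in F$.}
\end{equation}

\subsection{The tight groupoid}~\\
Let $I(S)$ be the inverse semigroup of partial bijections of $S$ consisting of the empty map and the maps $tx\mapsto sx$ for $s,t\in S$. We spell out the construction of $\CG:=\CG_{\mathrm{tight}}(I(S))$ from \cite{Exe}, see also \cite[Subsection 4.1]{Star1}.

A \emph{filter} is a nonempty family of principal right ideals which is closed under finite intersections and under passing to larger principal right ideals. The filters form a compact metrisable space in the product topology, and $\Omega$ denotes the closure of the set of maximal filters. The semigroup $S$ acts on $\Omega$, where $s\xi$ is the filter generated by $\{sX\mid X\in\xi\}$. Each $s$ maps $\Omega$ homeomorphically onto the clopen set $s\Omega=\{\xi\in\Omega\mid sS\in\xi\}$.

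Now $\CG$ is the \'etale groupoid of germs for the resulting action of $I(S)$. Its unit space is $\Omega$, and we denote its range map by $\rho$. The germ $[s,\xi]$ of $s\in S$ at $\xi$ has source $\xi$ and range $s\xi$, and $[s,t\xi][t,\xi]=[st,\xi]$. Two left translations have the same germ at $\xi$ when they agree on a member of $\xi$, that is,
\begin{equation}\label{eq:germs}
[s,\xi]=[t,\xi]\iff \xi\in Z_{s,t}:=\bigcup_{r\,:\,sr=tr} r\Omega .
\end{equation}
The groupoid is covered by the compact open bisections
\[ \Theta_{s,t}=\{[s,\xi][t,\xi]^{-1}\mid \xi\in\Omega\}\cong\Omega. \]
Its reduced algebra $C^*_r(\CG)$ is generated by the left convolution operators on $\ell^2(\CG)$ given by the functions in $C_c(U)$, for open bisections $U$.

\begin{lemma}\label{lem:Omega}
The space $\Omega$ has the following properties:
\begin{enumerate}[\upshape(a)]
\item Each $s\Omega$ is nonempty. The set $s\Omega\cap t\Omega$ equals $r\Omega$ if $sS\cap tS=rS$, and is empty if $s\perp t$.
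\item Every nonempty open subset of $\Omega$ contains some $s\Omega$.
\item A finite $F\subset S$ is a foundation set if and only if $\bigcup_{f\in F}f\Omega=\Omega$.
\item If \eqref{H} holds, then each $Z_{s,t}$ is clopen.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Zorn's lemma and the definition of a filter.

A nonempty open set contains a basic neighbourhood $\{\eta\in\Omega\mid X\in\eta,\ Y_1,\dots,Y_n\notin\eta\}$ of a maximal filter $\xi$. By maximality, each $Y_i$ is disjoint from some $X_i\in\xi$. Any generator $s$ of $X\cap X_1\cap\dots\cap X_n$ satisfies (b).

Suppose that $F$ is finite and that every element of $rS$ meets some $f\in F$. Then $r\Omega\subset\bigcup_{f\in F}f\Omega$. Otherwise the open set $\{\xi\mid r\xi\notin\bigcup_{f\in F}f\Omega\}$ would contain some $x\Omega$, and (a) would give $rx\perp f$ for all $f\in F$. Taking $r=1$ proves one half of (c), and the other half follows from (a). Taking $F$ from \eqref{H} and any $r$ with $sr=tr$, we get $Z_{s,t}=\bigcup_{f\in F}f\Omega$, which proves (d).
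\end{proof}

\noindent We also let $S$ act on the set $\CG$, by $s\gamma:=[s,\rho(\gamma)]\gamma$. The map $\gamma\mapsto s\gamma$ is injective with image $\rho^{-1}(s\Omega)$, and $\rho(s\gamma)=s\rho(\gamma)$.

\begin{lemma}\label{lem:reps}
There are representations $\pi$ on $\ell^2(\Omega)$ and $\lambda$ on $\ell^2(\CG)$ of $\CQ(S)$ with $\pi(v_s)\delta_\xi=\delta_{s\xi}$ and $\lambda(v_s)\delta_\gamma=\delta_{s\gamma}$. The image of $\lambda$ is $C^*_r(\CG)$. If \eqref{H} holds, then for each $a\in C^*_r(\CG)$ there is $E(a)\in C(\Omega)$ such that
\begin{equation}\label{eq:E}
\langle a\delta_\gamma,\delta_\gamma\rangle=E(a)(\rho(\gamma))\quad\text{for all }\gamma\in\CG.
\end{equation}
\end{lemma}
\begin{proof}
Both formulas define representations of $S$ by isometries. Their range projections are given by the characteristic functions of $s\Omega$ and $\rho^{-1}(s\Omega)$, so \eqref{eq:relations} follows from Lemma~\ref{lem:Omega}~(a) and (c).

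The operator $\lambda(v_sv_t^*)$ is convolution by $1_{\Theta_{s,t}}$. In particular, the image of $\lambda$ contains the functions $1_{s\Omega}$, which separate points and hence generate $C(\Omega)$. By a partition of unity, every generator of $C^*_r(\CG)$ is a finite sum of products $1_{\Theta_{s,t}}*h$ with $h\in C(\Omega)$. So the image is $C^*_r(\CG)$.

For $a=\lambda(v_sv_t^*)$, the left side of \eqref{eq:E} is $1$ if $\gamma=t\beta=s\beta$ for some $\beta\in\CG$, and $0$ otherwise. By \eqref{eq:germs}, the first case occurs exactly when $\rho(\gamma)\in tZ_{s,t}$, and this set is clopen under \eqref{H}. The general case follows by taking linear combinations and uniform limits.
\end{proof}

\section{Compressing to scalars}\label{sec:scalars}
\noindent The proof is built around the following condition.

\begin{definition}
We say that $S$ has the \emph{merge-or-split property}, or property (MS), if for all $s,t\in S$ there is $r\in S$ with $sr=tr$ or $sr\perp tr$. Equivalently, $s\approx t$ implies that $sr=tr$ for some $r\in S$.
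\end{definition}

\begin{lemma}\label{lem:core}
If $s\approx t$ and $ss'=tt'$ generates $sS\cap tS$, then $s',t'\in S_0$ and $s'\approx t'$. Consequently, if all pairs in $S_0$ satisfy \eqref{EP}, then $S$ has property \textnormal{(MS)}.
\end{lemma}
\begin{proof}
For each $r\in S$, the element $sr$ meets $tr$, so $srS\cap tS=srS\cap ss'S$ is nonempty. Thus $r$ meets $s'$. This shows $s'\in S_0$, and $t'\in S_0$ by symmetry. From $ss'=tt'\approx st'$ we get $s'\approx t'$. If the pair $s',t'$ satisfies \eqref{EP}, there is $f$ with $s'f=t'f$, and then $r=s'f$ satisfies $sr=tt'f=tr$.
\end{proof}

\begin{lemma}\label{lem:scalar}
If $S$ has property \textnormal{(MS)}, then there is a sequence $(r_n)$ in $S$ such that $v_{r_n}^*av_{r_n}$ converges in norm to an element of $\IC1$ for every $a\in\CQ(S)$.
\end{lemma}
\begin{proof}
We claim that for all $s,t,x\in S$ there is $r\in xS$ with
\begin{equation}\label{eq:01}
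v_r^*(v_sv_t^*)v_r\in\{0,1\}.
\end{equation}
If $x\perp t$, take $r=x$. Otherwise choose $z$ with $tz\in xS$. By (MS), we may replace $z$ with a right multiple so that $sz=tz$ or $sz\perp tz$. For $r=tz$, the element in \eqref{eq:01} is $v_{tz}^*v_{sz}$, which is $1$ or $0$, respectively.

Once \eqref{eq:01} holds, the value does not change when $r$ is replaced with a right multiple. Enumerate $S\times S$, put $r_0=1$, and choose $r_n\in r_{n-1}S$ satisfying \eqref{eq:01} for the $n$-th pair. If $a$ lies in the span of the $v_sv_t^*$, then $v_{r_n}^*av_{r_n}$ is eventually a constant scalar. This span is dense and the maps $a\mapsto v_{r_n}^*av_{r_n}$ are linear contractions, so the lemma follows.
\end{proof}

\noindent We can now prove \cite[Theorem 4.12]{Star1}, which is the equivalence of (1) and (2) below, together with pure infiniteness. For the latter we use Cuntz's description: a unital $C^*$-algebra $A\neq\IC1$ is purely infinite and simple if and only if for each nonzero $a\in A$ there are $x,y\in A$ with $xay=1$, see \cite[Proposition 4.1.1]{Ror}.

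\begin{theorem}\label{thm:LCM}
For a right LCM semigroup $S$ satisfying \eqref{H}, the following are equivalent:
\begin{enumerate}[\upshape(1)]
\item $\CQ(S)$ is simple.
\item $\CQ(S)\cong C^*_r(\CG)$ and all pairs in $S_0$ satisfy \eqref{EP}.
\item $\CQ(S)\cong C^*_r(\CG)$ and $S$ has property \textnormal{(MS)}.
\end{enumerate}
In this case, $\lambda$ is an isomorphism onto $C^*_r(\CG)$, and $\CQ(S)$ is purely infinite provided that $S\neq S_0$.
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2): By simplicity, $\lambda$ and $\pi$ are injective, so $\CQ(S)\cong C^*_r(\CG)$ via $\lambda$. Let $s\approx t$. If $s\xi\neq t\xi$ for some $\xi\in\Omega$, then $\xi$ has an open neighbourhood $U$ with $sU\cap tU=\emptyset$. Choosing $r\Omega\subset U$ gives $sr\perp tr$ by Lemma~\ref{lem:Omega}, which is impossible. Hence $\pi(v_s)=\pi(v_t)$, and so $v_s=v_t$. Since $\lambda(v_s)\delta_\xi=\delta_{[s,\xi]}$, we obtain $Z_{s,t}=\Omega$. By compactness, there is a finite $F$ with $sf=tf$ for all $f\in F$ and $\bigcup_{f\in F}f\Omega=\Omega$. It is a foundation set by Lemma~\ref{lem:Omega}~(c). Applying this to $sx\approx tx$ in place of $s\approx t$ gives \eqref{EP} for all pairs in $S$.

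(2)$\Rightarrow$(3): This is Lemma~\ref{lem:core}.

(3)$\Rightarrow$(1): Let $a\in C^*_r(\CG)$ be nonzero and fix $\gamma\in\CG$ with $a\delta_\gamma\neq0$. The continuous function $E(a^*a)\geq0$ does not vanish at $\rho(\gamma)$. By Lemma~\ref{lem:Omega}~(b), there are $s\in S$ and $c>0$ with $E(a^*a)\geq c$ on $s\Omega$. Put
\[ w_n:=\lambda(v_{sr_n})\qquad\text{and}\qquad b_n:=w_n^*a^*aw_n, \]
with $(r_n)$ from Lemma~\ref{lem:scalar}. That lemma, applied to a preimage under $\lambda$ of $\lambda(v_s)^*a^*a\lambda(v_s)$, shows that $b_n$ converges in norm to a scalar. This scalar is at least $c$, because
\[ \langle b_n\delta_\gamma,\delta_\gamma\rangle=E(a^*a)\bigl(sr_n\rho(\gamma)\bigr)\geq c \]
by \eqref{eq:E}. So $b_n$ is invertible for large $n$, and
\[ (b_n^{-1}w_n^*a^*)\,a\,w_n=1. \]
Hence $C^*_r(\CG)\cong\CQ(S)$ is simple. If $S\neq S_0$, then $\CQ(S)$ contains two isometries with orthogonal ranges. So it is not $\IC1$, and the last equation shows that it is purely infinite.
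\end{proof}

\noindent In particular, it makes no difference, here or below, whether $\cong$ is read as an abstract or as the canonical isomorphism.

\section{Simplicity and pure infiniteness of $\CQ(\gxp)$}\label{sec:ADS}
\noindent Let $(\gpt)$ be an algebraic dynamical system and let $S=\gxp$, with product $(g,p)(h,q)=(g\theta_p(h),pq)$. We work under the same hypothesis as \cite[Standing Assumption 4.5]{BS}.

\begin{standingassumption}\label{standing}
If $\theta_p$ is surjective, then $p\in P^*$.
\end{standingassumption}

\subsection{The simplicity theorem}~\\
The product formula shows that $S$ is left cancellative, that it is right cancellative if $P$ is, and that
\begin{equation}\label{eq:ideal}
(g,p)S=g\theta_p(G)\times pP.
\end{equation}
A nonempty intersection of left cosets of $\theta_p(G)$ and $\theta_q(G)$ is a left coset of $\theta_p(G)\cap\theta_q(G)$. Hence $S$ is right LCM, and
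\begin{equation}\label{eq:meet}
(g,p)\text{ meets }(h,q)\iff pP\cap qP\neq\emptyset\ \text{ and }\ h\in g\theta_p(G)\theta_q(G).
\end{equation}
If $(g,p)\in S_0$, then it meets $(h,p)$ for every $h\in G$, so $\theta_p$ is surjective and $p\in P^*$. Elements of $G\rtimes_\theta P^*$ are units, and units lie in the core. Thus, as in \cite[Proposition 4.6]{BS},
\begin{equation}\label{eq:core}
S_0=S^*=G\rtimes_\theta P^*.
\end{equation}

For $p\in P^*$ and $(h,q)\in S$, Brownlowe and Stammeier consider the set
\[ G_{p,h,q}:=\bigcap_{(k,r)\in S}h\theta_q(k)\,\theta_{qr}(G)\,\theta_{pqr}(G)\,\theta_p(h\theta_q(k))^{-1} \]
and the following condition:
\begin{equation}\label{EP'}\tag{EP$'$}
\parbox{0.8\textwidth}{Let $p\in P^*$ and $(h,q)\in S$ be such that $pqrP\cap qrP\neq\emptyset$ for every $r\in P$. Then $G_{p,h,q}=\emptyset$ if $p\neq1$, and $G_{p,h,q}=\{1\}$ if $p=1$.}
\end{equation}
We say that $S^*$ \emph{acts effectively} if $u=1$ is the only unit satisfying $urS=rS$ for all $r\in S$.

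\begin{proposition}\label{prop:translate}
If $P$ is right cancellative, then property \textnormal{(MS)}, condition \eqref{EP'} and effectiveness of the action of $S^*$ are equivalent.
\end{proposition}
\begin{proof}
Let $u=(g,p)\in S^*$, $x=(h,q)$ and $y=(k,r)$, and put $m=h\theta_q(k)$. By \eqref{eq:meet}, the elements $xy=(m,qr)$ and $uxy=(g\theta_p(m),pqr)$ meet if and only if $qrP\cap pqrP\neq\emptyset$ and $g\in m\theta_{qr}(G)\theta_{pqr}(G)\theta_p(m)^{-1}$. So \eqref{EP'} states that
\[ ux\approx x\ \Longrightarrow\ u=1\qquad\text{for all } u\in S^*,\ x\in S. \]
This follows from (MS) by right cancellation. It implies effectiveness, since $u\approx1$ whenever $urS=rS$ for all $r\in S$.

Finally, suppose that $S^*$ acts effectively, and let $s\approx t$. By \eqref{eq:core}, the elements $s',t'$ in Lemma~\ref{lem:core} are units. So $t=su$ for some $u\in S^*$, and $sS=tS$. The same reasoning applies to $sr\approx tr$ and gives $srS=trS=surS$ for every $r\in S$. Cancelling $s$, we find $u=1$. Thus $s=t$, and (MS) holds.
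\end{proof}

\noindent The equivalence of (1) and (2) in the next result is \cite[Theorem 4.9]{BS}.

\begin{theorem}\label{thm:main}
Let $(\gpt)$ be an algebraic dynamical system satisfying Standing Assumption~\ref{standing}, and let $P$ be right cancellative. For $S=\gxp$, the following are equivalent:
\begin{enumerate}[\upshape(1)]
\item $\CQ(S)$ is simple.
\item $\CQ(S)\cong C^*_r(\CG_{\mathrm{tight}}(I(S)))$ and \eqref{EP'} holds.
\item $\CQ(S)\cong C^*_r(\CG_{\mathrm{tight}}(I(S)))$ and $S^*$ acts effectively.
\end{enumerate}
If they hold and $P$ is not a group, then $\CQ(S)$ is purely infinite.
\end{theorem}
\begin{proof}
Being right cancellative, $S$ satisfies \eqref{H}. If $P$ is not a group, then $S\neq S_0$ by \eqref{eq:core}. Now combine Theorem~\ref{thm:LCM} and Proposition~\ref{prop:translate}.
\end{proof}

\begin{remark}\label{rem:K}
Effectiveness is easy to express in terms of $(\gpt)$. For $p\in P^*$, let
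\[ K_p:=\bigcap_{(k,r)\in S}k\theta_r(G)\theta_p(k)^{-1}. \]
Since $prP=rP$ implies $\theta_{pr}(G)=\theta_r(G)$, formula \eqref{eq:ideal} shows that a unit $(g,p)$ fixes all principal right ideals of $S$ if and only if $prP=rP$ for all $r\in P$ and $g\in K_p$.
\end{remark}

\subsection{UCT Kirchberg algebras}~\\
To make use of amenability we quote three facts. They are also used in \cite{BS}, and none of them concerns simplicity or pure infiniteness.
\begin{enumerate}[(i)]
\item For every right LCM semigroup $S$ we have $\CQ(S)\cong C^*(\CG)$, see \cite[Theorem 3.7]{Star1} and \cite[Theorem 13.3]{Exe}.
\item The full and reduced $C^*$-algebras of an amenable, locally compact, Hausdorff, \'etale groupoid coincide and are nuclear, see \cite[Corollary 5.6.17 and Theorem 5.6.18]{BO}.
\item If such a groupoid is also second countable, then its $C^*$-algebra satisfies the UCT, see \cite{Tu}.
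\end{enumerate}
With these we arrive at \cite[Theorem 4.17]{BS}.

\begin{theorem}\label{thm:Kirchberg}
Let $(\gpt)$ be an algebraic dynamical system satisfying Standing Assumption~\ref{standing}, and let $S=\gxp$. Assume that $P$ is not a group, that $\CG_{\mathrm{tight}}(I(S))$ is amenable, and that one of the following holds:
\begin{enumerate}[\upshape(1)]
\item $S$ satisfies \eqref{H}, and all pairs in $S_0$ satisfy \eqref{EP}.
\item $P$ is right cancellative, $P^*p\subset pP^*$ for all $p\in P$, $K_1=\{1\}$, and $K_{\tilde p}=\emptyset$ whenever $\tilde p\in P^*$ satisfies $pq=q\tilde p$ for some $p\in P^*\setminus\{1\}$ and $q\in P$.
\item $P$ is right cancellative, $P^*=\{1\}$ and $K_1=\{1\}$.
\end{enumerate}
Then $\CQ(S)$ is a unital UCT Kirchberg algebra.
\end{theorem}
\begin{proof}
In each case $S$ satisfies \eqref{H} and (MS). In case (1), this is Lemma~\ref{lem:core}. In cases (2) and (3), we have $K_1=\{1\}$ and $K_p=\emptyset$ for all $p\in P^*\setminus\{1\}$, as one sees by taking $q=1$ in (2). So $S^*$ acts effectively by Remark~\ref{rem:K}, and Proposition~\ref{prop:translate} applies.

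Under $\Theta_{s,t}\cong\Omega$, the units in $\Theta_{s,t}$ correspond to $Z_{s,t}$, which is closed by Lemma~\ref{lem:Omega}~(d). Hence the unit space is closed in $\CG$, that is, $\CG$ is Hausdorff. As $S$ is countable, $\CG$ is second countable and $\CQ(S)$ is separable. By (i)--(iii), we have $\CQ(S)\cong C^*_r(\CG)$, and this algebra is nuclear and satisfies the UCT. Since $S\neq S_0$ by \eqref{eq:core}, Theorem~\ref{thm:LCM} shows that it is simple and purely infinite.
\end{proof}

\noindent Note that the hypothesis $P^*p\subset pP^*$ in (2) played no role in the proof.

\end{document}
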